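\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PHom}{PHom}

\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\uca}{\mathcal U}
\newcommand{\ucaloc}{\mathcal U^{\mathrm{loc}}}

\begin{document}
\title{Generic Bases under One-Vertex Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the extension theorem of Fei and Weyman for generic bases of upper cluster algebras. To a new mutable source we attach one auxiliary frozen vertex, so that the exchange polynomial becomes monic in the auxiliary variable. Polynomial division then identifies the span of the generic characters. It follows that the algebra equality assumed in the theorem is necessary as well as sufficient. In full rank we obtain this equality without a saturation criterion or the upper bound theorem. We also reprove the boundary compactification theorem, which describes the basis when the frozen variables are not inverted.
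\end{abstract}

\maketitle

\section*{Introduction}

An ice quiver with potential (IQP) $(\Delta,W)$ has a generic character $C_\Delta(g)$ for each weight $g\in\Z^{\Delta_0}$. Fei and Weyman \cite{FW} call it a \emph{lattice model} when these characters are a basis of $\ucaloc(\Delta)$, the upper cluster algebra with frozen variables inverted. Their main theorem carries this property across one-vertex extensions. We give a simpler proof of it.

A \emph{one-vertex extension} is an IQP $(\ul\Delta,\ul W)$ from which $(\Delta,W)$ is recovered by deleting a vertex $e$. The vertex $e$ is \emph{rationally balanced} if its column $(b_{ue})_{u\in\Delta_\mu}$ is a rational combination of the columns of the exchange matrix $B(\Delta)$. For mutable $e$, let $\ul\Delta^e$ be the quiver with $e$ frozen. Let $A_e$ be its upper cluster algebra with every frozen variable except $x_e$ inverted.

\begin{theorem}[Localized extension, {\cite[Theorems~0.1 and~5.4]{FW}}]\label{T:local}
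Starting from a lattice model, perform finitely many admissible mutations and one-vertex extensions. At each extension, suppose that mutations at old vertices turn the new vertex $e$ into a sink or a source; if it becomes a mutable sink, mutate at $e$ as well. Suppose that in the resulting seed $e$ is rationally balanced and, if $e$ is mutable, that
\begin{equation}\label{eq:hypothesis} \ucaloc(\ul\Delta)=A_e[x_e']. \end{equation}
Then the final IQP is a lattice model.
\end{theorem}

The essential case is a balanced mutable source. There we prove more: \emph{the generic characters of $\ul\Delta$ are a basis of $A_e[x_e']$, whether or not~\eqref{eq:hypothesis} holds}. The proof rests on two observations. First, the lowest power of $x_e$ in a character is found by deleting the neighbors of $e$. This isolates $e$, which then contributes only a power of a binomial. Second, an auxiliary frozen variable $s$ changes the exchange polynomial from $w+1$ to $w+s$, and division by a monic polynomial in $s$ never leaves the ring of coefficients.

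These observations replace the triangular formula of \cite[Section~4]{FW}, proved there with nonreduced presentations and Schur complements, and the analysis of the filtration by powers of $x_e'$. They also give~\eqref{eq:hypothesis} in full rank, so the saturation theory of \cite[Section~3]{FW} and the upper bound theorem are not needed.

The second theorem of \cite{FW} concerns the ordinary upper cluster algebra $\uca(\Delta)$. Let $G(\Delta,W)$ be the set of weights whose general cokernel vanishes at the frozen vertices. Call a frozen vertex $v$ \emph{optimizable} if mutations at mutable vertices make it a source or sink of the full subquiver on $\Delta_\mu\cup\{v\}$. It then has a boundary function $\vartheta_v$ (Definition~\ref{D:boundary}).

\begin{theorem}[Boundary compactification, {\cite[Theorem~0.2]{FW}}]\label{T:boundary}
If all frozen vertices of a lattice model $(\Delta,W)$ are optimizable, then
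\[ G(\Delta,W)=\{g\in\Z^{\Delta_0}\mid\vartheta_v(g)\ge0\text{ for all frozen }v\}, \]
and the characters with these weights are a basis of $\uca(\Delta)$. If each frozen vertex can be optimized to a source, then $G(\Delta,W)$ consists of the lattice points of a rational convex polyhedral cone.
\end{theorem}

We assume no result of \cite{FW}, but we keep several of its ideas. Lemmas~\ref{L:valuation}, \ref{L:truncation} and~\ref{L:frozen-source} appear there and are reproved here. The substitution in Proposition~\ref{P:frozen}, the use of pole order, and the outline of Section~\ref{S:boundary} come from the same paper. Truncating $F$-polynomials is Qin's freezing operator \cite{Qf}, and the substitution is a form of his correction technique \cite{Qt}. Isolating a source by freezing its neighbors is familiar from Muller's covering pairs \cite{Mu}; see also \cite[Section~3.1]{HS}. Adding principal coefficients and then specializing them is a standard device \cite{FZ4,GHKK}, which we apply at a single vertex. Generic bases for injective-reachable seeds are obtained in \cite{Qb} in full rank, and \cite{GLS,Fr} treat other coefficients. The theorems above assume neither reachability nor full rank. Analogues of Theorem~\ref{T:boundary} for theta functions are in \cite{GHKK,CMMM}.

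Section~\ref{S:characters} fixes notation and states the standard results on mutation that we use. Theorem~\ref{T:local} is proved in Sections~\ref{S:frozen}--\ref{S:iterated}, and Theorem~\ref{T:boundary} in Section~\ref{S:boundary}.

\paragraph{Conventions.}
We work over $k=\mathbb C$, with row vectors and finite-dimensional right modules, and write $[a]_+=\max(a,0)$ coordinatewise. Quivers with potentials (QPs) and their mutations are those of \cite{DWZ1}. As in \cite{FW}, IQPs are reduced, Jacobi-finite and nondegenerate, and admissible mutations are those that stay in this class. All our mutations are admissible.

\section{Upper cluster algebras and generic characters}\label{S:characters}

\subsection{Frozen valuations}

An ice quiver $\Delta$ has mutable vertices $\Delta_\mu$, frozen vertices $\Delta_\nu$, and a variable $x_v$ for each $v\in\Delta_0=\Delta_\mu\sqcup\Delta_\nu$. Let $b_{uv}$ be the number of arrows $u\to v$ minus the number of arrows $v\to u$. The rows of $B(\Delta)$ are $b_u=(b_{uv})_{v\in\Delta_0}$ for $u\in\Delta_\mu$. Put
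\[ y_u=\x^{-b_u},\qquad \rho_u=\x^{[b_u]_+}+\x^{[-b_u]_+}. \]
Mutation at $u$ replaces $x_u$ by $x_u'=\rho_u/x_u$. The algebra $\ucaloc(\Delta)$ consists of the rational functions that are Laurent polynomials in every cluster. It contains all cluster variables, by the Laurent phenomenon. The subalgebra $\uca(\Delta)$ consists of the elements with no negative power of a frozen variable in any of these expansions. For frozen $v$, let $\nu_v(z)$ be the least exponent of $x_v$ in the initial expansion of $z$, with $\nu_v(0)=\infty$.

\begin{lemma}\label{L:valuation}
For $z\in\ucaloc(\Delta)$, the least exponent of $x_v$ is the same in every cluster. Hence $z\in\uca(\Delta)$ if and only if $\nu_v(z)\ge0$ for all frozen $v$.
\end{lemma}

\begin{proof}
Mutation at $u$ rewrites $\sum_jz_jx_u^j$ as $\sum_jz_j\rho_u^j(x_u')^{-j}$, and $x_v$ does not divide the polynomial $\rho_u$.
\end{proof}

\subsection{Generic \texorpdfstring{$F$}{F}-polynomials}

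Let $J$ be the Jacobian algebra of a Jacobi-finite QP with vertex set $I$. The projective $P_u$ is spanned by the paths starting at $u$, and $P(\beta)=\bigoplus_uP_u^{\beta(u)}$. For $g\in\Z^I$, the \emph{general cokernel} $M_g$ is the cokernel of a general element of
\[ \PHom_J(g)=\Hom_J\bigl(P([g]_+),P([-g]_+)\bigr). \]
With $\Gr^d$ denoting the variety of quotients of dimension vector $d$, put
\[ F^J_g(Y)=\sum_d\chi\bigl(\Gr^d(M_g)\bigr)Y^d. \]
We use the same symbol for a weight and for its restrictions to smaller vertex sets. Only the trivial path ends at a source, so
\begin{equation}\label{eq:source-dimension} \dim M_g(v)=[-g(v)]_+\qquad\text{if $v$ is a source}. \end{equation}

For $E\subseteq I$, let $J_E$ be the quotient of $J$ by the ideal generated by the idempotents at $E$. Discarding the paths through $E$ from the cyclic derivatives shows that $J_E$ is the Jacobian algebra of the QP with $E$ deleted. Write $M\langle E\rangle$ for the submodule of $M$ generated by the spaces $M(u)$ with $u\in E$, and $1_E$ for the indicator vector of $E$.

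\begin{lemma}[Truncation]\label{L:truncation}
Let $g\in\Z^I$ and $E\subseteq I$.
\begin{enumerate}
\item The module $M_g/M_g\langle E\rangle$ is a general $J_E$-cokernel of weight $g$, and $F^J_g|_{Y_E=0}=F^{J_E}_g$.
\item For all large $N$, the module $M_{g+N1_E}$ vanishes on $E$, and $F^J_{g+N1_E}=F^{J_E}_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $M\mapsto M/M\langle E\rangle=M\otimes_JJ_E$ preserves cokernels and induces a linear surjection $\PHom_J(g)\to\PHom_{J_E}(g)$. The quotients of $M/M\langle E\rangle$ are the quotients of $M$ that vanish on $E$. This proves~(1).

For large $N$, the target $T$ of a presentation of weight $g+N1_E$ is independent of $N$, and its source has at least $\dim T(u)$ summands $P_u$ for each $u\in E$. Since $\Hom_J(P_u,T)=T(u)$, a general presentation is surjective at $E$. Its $F$-polynomial is therefore free of $Y_E$, and (1) applies.
\end{proof}

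Now let $J$ belong to an IQP $(\Delta,W)$, and let $J_\mu=J_{\Delta_\nu}$ be the Jacobian algebra of its mutable part. The generic character of a weight $g\in G(\Delta,W)$ is $\x^gF_g^J(\y)$. For an arbitrary weight, \cite{FW} defines the localized character by shifting the frozen coordinates into $G(\Delta,W)$ and dividing by the corresponding frozen monomial. By Lemma~\ref{L:truncation} such a shift exists, and the result is
\begin{equation}\label{eq:character} C_\Delta(g)=\x^gF_g^{J_\mu}(\y). \end{equation}
This formula involves only $B(\Delta)$ and the mutable sub-QP. We use it to define characters and lattice models for every ice quiver whose mutable part carries a Jacobi-finite nondegenerate potential, and we omit the potential from the notation.

\subsection{Mutation}

The proof of Theorem~\ref{T:local} uses three standard results. For a vertex $u$, define $g'=\mu_ug$ and $Y'$ by $g'(u)=-g(u)$, $Y_u'=Y_u^{-1}$, and, for $v\ne u$,
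\begin{equation}\label{eq:tropical}
g'(v)=g(v)+[-b_{uv}]_+[g(u)]_+-[b_{uv}]_+[-g(u)]_+,\qquad Y_v'=Y_vY_u^{[b_{uv}]_+}(1+Y_u)^{-b_{uv}}.
\end{equation}

\begin{theorem}\label{T:recalled}\leavevmode
\begin{enumerate}
\item \textup{(Separation, \cite[Corollary~6.3]{FZ4}.)} Up to a Laurent monomial in the frozen variables, each cluster variable equals $\x^gF(\y)$. The vector $g\in\Z^{\Delta_\mu}$ and the polynomial $F$ do not depend on the frozen columns of $B(\Delta)$.
\item \textup{(Restriction, \cite[Proposition~21 and Corollary~22]{LF}.)} Up to right-equivalence, mutation of a QP at $u$ commutes with restriction to a vertex set containing $u$. Restriction preserves nondegeneracy.
\item \textup{(Generic mutation, \cite[Theorem~1.3]{P} and \cite{GLS}, with \cite[Lemma~5.2]{DWZ2}.)} Let $J$ and $J'$ belong to two Jacobi-finite QPs without $2$-cycles that are related by mutation at $u$. Their general cokernels of weights $g$ and $g'$ have the same dimension at every $v\ne u$, and
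\[ (1+Y_u)^{-[-g(u)]_+}F^J_g(Y)=(1+Y_u')^{-[g(u)]_+}F^{J'}_{g'}(Y'). \]
\end{enumerate}
\end{theorem}

For any frozen columns, the exchange relation shows that the monomials $y_v$ mutate by the rule for $Y_v$, and that $\x^g(1+y_u)^{[-g(u)]_+}=(\x')^{g'}(1+y_u')^{[g(u)]_+}$. Multiplying this by the identity in~(3) gives
\begin{equation}\label{eq:invariance} C_\Delta(g)=C_{\mu_u\Delta}(\mu_ug). \end{equation}
So the characters lie in $\ucaloc(\Delta)$, and a mutation of a lattice model is a lattice model.

\section{Frozen extensions}\label{S:frozen}

A balanced frozen vertex can be absorbed by rescaling the old variables. It need not be a sink or a source.

\begin{proposition}\label{P:frozen}
Let $\ul\Delta$ extend $\Delta$ by a rationally balanced frozen vertex $e$. If one of $\Delta$ and $\ul\Delta$ is a lattice model, then so is the other.
\end{proposition}

\begin{proof}
Choose $\alpha\in\Z^{\Delta_0}$ and $d\ge1$ with $b_u\cdot\alpha=d\,b_{ue}$ for every row $b_u$ of $B(\Delta)$, and adjoin a root $\tau=x_e^{1/d}$. Let $\phi$ be the automorphism of $k(\x,\tau)$ that fixes $\tau$ and sends $x_v$ to $x_v\tau^{\alpha(v)}$ for $v\in\Delta_0$. It sends $y_u$ to $y_ux_e^{-b_{ue}}$, which is the monomial $\ul y_u$ of $\ul\Delta$. Hence, for every $g\in\Z^{\Delta_0}$ and every polynomial $F$,
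\begin{equation}\label{eq:rescale} \phi\bigl(\x^gF(\y)\bigr)=\tau^{\alpha\cdot g}\,\x^gF(\ul\y). \end{equation}
Let $L$ and $\ul L$ be the Laurent rings of corresponding clusters of $\Delta$ and $\ul\Delta$. By~\eqref{eq:rescale} and Theorem~\ref{T:recalled}(1), we have $\phi(L[\tau^{\pm1}])=\ul L[\tau]$. Intersecting over all clusters, one coefficient at a time, we obtain an isomorphism
\[ \phi:\ \bigoplus_{j\in\Z}\ucaloc(\Delta)\,\tau^j\ \longrightarrow\ \bigoplus_{j=0}^{d-1}\ucaloc(\ul\Delta)\,\tau^j. \]
By~\eqref{eq:rescale}, it matches the family $\{C_\Delta(g)\tau^j\}_{g,\,j\in\Z}$ with the family $\{C_{\ul\Delta}(g,n)\tau^j\}_{g,\,n,\,0\le j<d}$. The first is a basis exactly when $\Delta$ is a lattice model, and the second exactly when $\ul\Delta$ is.
\end{proof}

\begin{lemma}\label{L:frozen-source}
Suppose that the characters of $\Delta$ are linearly independent, and let $v$ be a frozen vertex that receives no arrow from a mutable vertex. Let $E$ be the set of mutable neighbors of $v$. Then the part of $C_\Delta(g)$ of lowest degree in $x_v$ is
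\[ \bar C(g)=\x^g\bigl(F^{J_\mu}_g|_{Y_E=0}\bigr)(\y). \]
The elements $\bar C(g)$ are linearly independent, and
\begin{equation}\label{eq:source-valuation} \nu_v\Bigl(\sum_g\lambda_gC_\Delta(g)\Bigr)=\min\{g(v)\mid\lambda_g\ne0\}. \end{equation}
\end{lemma}

\begin{proof}
The exponent of $x_v$ in $y_u$ is positive for $u\in E$ and zero otherwise. So $\bar C(g)$ is homogeneous of degree $g(v)$ in $x_v$, and the other terms of $C_\Delta(g)$ have higher degree. For finitely many weights $g$ and one large $N$, Lemma~\ref{L:truncation} gives
\[ \x^{N1_E}\,\bar C(g)=C_\Delta(g+N1_E). \]
The $\bar C(g)$ are therefore independent. In particular, the lowest-degree parts in~\eqref{eq:source-valuation} cannot cancel.
\end{proof}

\section{Mutable source extensions}\label{S:mutable}

\subsection{The framed quiver}

Let $\ul\Delta$ extend $\Delta$ by a mutable source $e$. Put
\[ t=x_e,\qquad a=(b_{ev})_{v\in\Delta_0}\ge0,\qquad w=\x^a,\qquad K=k[x_v^{\pm1}\mid v\in\Delta_0]. \]
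The characters of $\ul\Delta^e$ are the elements $t^nc_g$, where $g\in\Z^{\Delta_0}$, $n\in\Z$, and $c_g=C_{\ul\Delta^e}(g,0)\in K[t]$. Write $\bar c_g=c_g|_{t=0}$.

The \emph{framed quiver} $\widetilde\Delta$ is obtained from $\ul\Delta$ by adding a frozen vertex $f$, with variable $s$, and a single arrow $f\to e$. The monomials $y_u$ with $u\ne e$ do not change, while at $e$ we have
\[ y_e=s/w,\qquad tt'=w+s. \]
Index the characters of $\widetilde\Delta$ of weight zero at $f$ as
\[ z_{g,n}=C_{\widetilde\Delta}\bigl(g+[-n]_+a,\ n,\ 0\bigr)\qquad(g\in\Z^{\Delta_0},\ n\in\Z). \]
The elements $s^mz_{g,n}$, $m\in\Z$, are then all the characters of $\widetilde\Delta$. Setting $s=1$ turns the $z_{g,n}$ into the characters of $\ul\Delta$ and turns $t'$ into $x_e'$.

\begin{lemma}\label{L:lowest}
For $n\ge0$ and $h\ge1$,
\[ z_{g,n}=t^nc_g,\qquad z_{g,-h}=(w+s)^h\,\bar c_g\,t^{-h}+(\text{higher powers of }t). \]
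\end{lemma}

\begin{proof}
For $n\ge0$ the general cokernel vanishes at $e$, by~\eqref{eq:source-dimension}. By Lemma~\ref{L:truncation}(1), deleting $e$ does not change its $F$-polynomial. This is the first formula.

Let $E$ be the set of mutable neighbors of $e$. Setting $t=0$ in $t^hz_{g,-h}$ or in $c_g$ amounts to setting $Y_E=0$, and hence, by Lemma~\ref{L:truncation}(1), to deleting $E$. In the remaining mutable quiver, $e$ is isolated. The general cokernel is $k^h$ at $e$ and contributes the factor
\[ \sum_r\chi\bigl(\Gr^r(k^h)\bigr)y_e^r=(1+s/w)^h. \]
On the other remaining vertices $a$ vanishes, so they contribute the same $F$-polynomial as in $\bar c_g$. The monomial $\x^{ha}=w^h$ completes the second formula.
\end{proof}

\subsection{The span of the characters}

\begin{theorem}\label{T:source}
Suppose that $\ul\Delta^e$ is a lattice model. Then $\widetilde\Delta$ is a lattice model, and the characters of $\ul\Delta$ are a basis of $A_e[x_e']$.
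\end{theorem}

\begin{proof}
Put $U=\ucaloc(\ul\Delta^e)$. Lemma~\ref{L:valuation} gives $A_e=U\cap K[t]$. By Lemma~\ref{L:frozen-source}, the $t^nc_g$ with $n\ge0$ are a basis of $A_e$, and the $\bar c_g$ are a basis of the ring $\bar A=A_e|_{t=0}\subseteq K$. This ring contains the cluster monomial $w$.

\emph{Independence.} Given a nontrivial relation $\sum r_{g,n}z_{g,n}=0$ over $k[s^{\pm1}]$, take the least $n$ that occurs. By Lemma~\ref{L:lowest}, the coefficient of $t^n$ is $(w+s)^{[-n]_+}\sum_gr_{g,n}\bar c_g$, which is not zero. This is a contradiction. The same argument applies at $s=1$, since $w+1\ne0$. So the characters of $\widetilde\Delta$ are independent, and so are those of $\ul\Delta$.

\emph{Spanning.} Let $V$ be either the $k[s^{\pm1}]$-span of the $z_{g,n}$ or the ring $A_e[s^{\pm1},t']$. We show that $V=\ucaloc(\widetilde\Delta)$ in both cases. The algebra $\ucaloc(\widetilde\Delta)$ contains the characters and $t'$, and $A_e$ is spanned by the $z_{g,n}$ with $n\ge0$. Thus
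\[ A_e[s^{\pm1}]\subseteq V\subseteq\ucaloc(\widetilde\Delta)\subseteq U[s^{\pm1}], \]
where the last inclusion holds because mutations away from $e$ never involve $s$. For every $g$ and $h\ge1$, the space $V$ contains an element with lowest term $(w+s)^h\bar c_gt^{-h}$: take $z_{g,-h}$ in the first case and $c_g(t')^h$ in the second.

Let $z\in\ucaloc(\widetilde\Delta)$, and induct on its pole order $h$ at $t=0$. If there is no pole, then $z\in A_e[s^{\pm1}]\subseteq V$. Otherwise $t^hz\in A_e[s^{\pm1}]$, so the lowest term of $z$ is $pt^{-h}$ with $p\in\bar A[s^{\pm1}]$. Substitute $t=(w+s)/t'$. The coefficient of $(t')^h$ in $z$ is
\[ q=p/(w+s)^h, \]
and it lies in $K[s^{\pm1}]$ because $z$ is Laurent in the adjacent cluster. Multiplying $z$ by a power of $s$, we may assume that $p$ and $q$ are polynomials in $s$. The divisor $(w+s)^h$ is monic and has coefficients in $\bar A$, so long division gives $q\in\bar A[s]$. Hence $q$ is a $k[s]$-combination of the $\bar c_g$, and some element of $V$ has the same lowest term as $z$. Subtracting it lowers the pole order, which completes the induction.

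The first choice of $V$ shows that $\widetilde\Delta$ is a lattice model. The two choices give the same space, and setting $s=1$ in this equality shows that the characters of $\ul\Delta$ span $A_e[x_e']$.
\end{proof}

\begin{corollary}\label{C:source}
Let $\Delta$ be a lattice model, and let the mutable source $e$ be rationally balanced. Then $\ul\Delta$ is a lattice model if and only if~\eqref{eq:hypothesis} holds. Both conditions hold if the row of $e$ in $B(\ul\Delta)$ is not a rational combination of the other rows.
\end{corollary}

\begin{proof}
By Proposition~\ref{P:frozen}, $\ul\Delta^e$ is a lattice model, so Theorem~\ref{T:source} gives the equivalence. Under the row condition, some rational vector pairs to $-1$ with the row of $e$ and to zero with the other rows. This says that $f$ is rationally balanced over $\ul\Delta$. Since $\widetilde\Delta$ is a lattice model, so is $\ul\Delta$, again by Proposition~\ref{P:frozen}.
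\end{proof}

\section{Iterated extensions}\label{S:iterated}

\begin{proof}[Proof of Theorem~\ref{T:local}]
Mutations preserve lattice models, so it suffices to treat one extension, in the seed where the hypotheses are imposed. By Theorem~\ref{T:recalled}(2), the mutations at old vertices replace the old sub-IQP by a mutation of it. Mutation at a sink $e$ only reverses the arrows at $e$. The old sub-IQP is therefore still a lattice model. Proposition~\ref{P:frozen} finishes the proof if $e$ is frozen, and Corollary~\ref{C:source} does so if $e$ is mutable.
\end{proof}

We also recover the form of the theorem that is applied to hive quivers in \cite{FW}.

\begin{corollary}[{\cite[Corollary~5.5]{FW}}]\label{C:full-rank}
If the exchange matrices before and after each extension have full row rank, then rational balancing and~\eqref{eq:hypothesis} may be omitted from the hypotheses of Theorem~\ref{T:local}.
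\end{corollary}

\begin{proof}
Mutation preserves rank \cite[Lemma~3.2]{BFZ}. Full row rank before an extension makes every column balanced, and full row rank after it gives the row condition of Corollary~\ref{C:source}.
\end{proof}

\section{Boundary valuations and supported weights}\label{S:boundary}

Frozen sinks require one further known result, which \cite{FW} also uses.

\begin{theorem}[Duality, {\cite[Theorem~3.11]{Fg}}]\label{T:duality}
Let $M_g$ be a general cokernel for a Jacobi-finite QP with skew-symmetric matrix $B$. Its linear dual is a general cokernel for the opposite QP, of weight $g-(\ul\dim\,M_g)B$.
\end{theorem}

For $g\in\Z^{\Delta_0}$, let $m_g$ be the dimension vector of the general $J_\mu$-cokernel, and put $g^\vee=g-m_gB(\Delta)$. For frozen $v$, let $Q_v$ be the full sub-QP on $\Delta_\mu\cup\{v\}$, and let $N^v_g$ be its general cokernel of weight $g$.

\begin{definition}\label{D:boundary}
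Choose a sequence of mutations at mutable vertices that makes $v$ a source or sink of $Q_v$, and let $g_v$ be the image of $g$ under the maps~\eqref{eq:tropical}. Put $\vartheta_v(g)=g_v(v)$ for a source and $\vartheta_v(g)=g_v^\vee(v)$ for a sink, where $g_v^\vee$ is computed in the mutated IQP.
\end{definition}

\begin{proposition}\label{P:boundary}
If $v$ is an optimizable frozen vertex of a lattice model, then
\[ \nu_v\Bigl(\sum_g\lambda_gC_\Delta(g)\Bigr)=\min\{\vartheta_v(g)\mid\lambda_g\ne0\},\qquad \dim N^v_g(v)=[-\vartheta_v(g)]_+. \]
In particular, $\vartheta_v$ does not depend on the chosen sequence.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:valuation}, \eqref{eq:invariance}, and Theorem~\ref{T:recalled}(2),(3), both left sides are unchanged when the IQP and the weights are mutated together. So we may assume that $v$ is a source or sink of $Q_v$. For a source, the two formulas are~\eqref{eq:source-valuation} and~\eqref{eq:source-dimension}.

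Let $v$ be a sink. Passing to the opposite IQP inverts each $y_u$. The quotients of dimension $d$ of a dual module $M^*$ correspond to the quotients of $M$ of dimension $\ul\dim\,M-d$. Since $\x^{g^\vee}=\x^g\y^{m_g}$, Theorem~\ref{T:duality} for the mutable sub-QP gives
\[ C_{\Delta^{\mathrm{op}}}(g^\vee)=C_\Delta(g). \]
It also shows that $g\mapsto g^\vee$ is inverse to the same map for $\Delta^{\mathrm{op}}$. The characters of $\Delta^{\mathrm{op}}$ are therefore independent, and Lemma~\ref{L:frozen-source} for $\Delta^{\mathrm{op}}$ gives the first formula.

Because $v$ is a sink, the submodule $N^v_g\langle v\rangle$ is concentrated at $v$. By Lemma~\ref{L:truncation}(1), $N^v_g$ has dimension vector $m_g$ on the mutable vertices. By Theorem~\ref{T:duality} for $Q_v$, its dual is a general cokernel whose weight at $v$ is $g^\vee(v)$. Now~\eqref{eq:source-dimension} gives the second formula.
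\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:boundary}]
Write $G=G(\Delta,W)$, and let $M$ be the general cokernel of weight $g$ for the whole IQP. By Lemma~\ref{L:truncation}(1), we may take $N^v_g=M/M\langle\Delta_\nu\setminus\{v\}\rangle$. If $g\in G$, then $N^v_g(v)=0$ for every frozen $v$. If $g\notin G$, then $M\langle\Delta_\nu\rangle$ is nonzero and is generated at frozen vertices, so it maps onto the simple module at some frozen $v$. The kernel contains $M\langle\Delta_\nu\setminus\{v\}\rangle$, and hence $N^v_g(v)\ne0$. By the second formula of Proposition~\ref{P:boundary}, $G$ is cut out by the inequalities $\vartheta_v\ge0$. The first formula and Lemma~\ref{L:valuation} then show that the characters indexed by $G$ are a basis of $\uca(\Delta)$.

Suppose that every frozen vertex can be optimized to a source. Each $\vartheta_v$ is then a coordinate of a composite of the maps~\eqref{eq:tropical}, so it is positively homogeneous and piecewise linear with integer coefficients. Thus $G$ is the set of lattice points in a finite union of rational polyhedral cones. Choose integral generators $g_1,\dots,g_r\in G$ for these cones, and let $\sigma$ be the convex cone that they span together. Then $G\subseteq\sigma$.

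Conversely, let $g$ be a lattice point of $\sigma$. Some positive multiple $Ng$ is a sum of weights $g_i$. We check that $Ng\in G$, which is the additivity of \cite[Proposition~5.15]{Fs1}. A direct sum of general presentations of the summands is a map $P(\beta_1)\to P(\beta_0)$, with $\beta_1-\beta_0=Ng$, that is surjective at the frozen vertices. This is an open condition, so it also holds for some map whose block on the common summand $P(\min(\beta_0,\beta_1))$ is invertible. Splitting off that block, as in \cite{DF}, leaves an element of $\PHom_J(Ng)$ with the same cokernel. By openness $Ng\in G$, and by homogeneity $g\in G$. Hence $G=\sigma\cap\Z^{\Delta_0}$.
\end{proof}

\begin{thebibliography}{CMMM}

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin, and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005), 1--52.

\bibitem[CMMM]{CMMM} M.-W.~Cheung, T.~Magee, T.~Mandel, and G.~Muller, \emph{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.

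\bibitem[DF]{DF} H.~Derksen and J.~Fei, \emph{General presentations of algebras}, Adv. Math. 278 (2015), 210--237.

\bibitem[DWZ1]{DWZ1} H.~Derksen, J.~Weyman, and A.~Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008), 59--119.

\bibitem[DWZ2]{DWZ2} H.~Derksen, J.~Weyman, and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. 23 (2010), 749--790.

\bibitem[F1]{Fs1} J.~Fei, \emph{Cluster algebras and semi-invariant rings I. Triple flags}, Proc. Lond. Math. Soc. 115 (2017), 1--32.

\bibitem[F2]{Fg} J.~Fei, \emph{On the general ranks of QP representations}, Algebr. Represent. Theory 28 (2025); arXiv:2303.10591.

\bibitem[F3]{Fr} J.~Fei, \emph{Ramified quivers with potentials, monodromy characters, and cluster bases I}, arXiv:2610.09868.

\bibitem[FW]{FW} J.~Fei and J.~Weyman, \emph{Extending upper cluster algebras}, arXiv:1707.04661, revised version.

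\bibitem[FZ]{FZ4} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007), 112--164.

\bibitem[GLS]{GLS} C.~Gei\ss, D.~Labardini-Fragoso, and J.~Schr\"oer, \emph{Generic Caldero--Chapoton functions with coefficients and applications to surface cluster algebras}, arXiv:2007.05483.

\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018), 497--608.

\bibitem[HS]{HS} M.~Hu and V.~Shende, \emph{On sinks and mirrors}, arXiv:2611.11660.

\bibitem[LF]{LF} D.~Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces}, Proc. Lond. Math. Soc. 98 (2009), 797--839.

\bibitem[Mu]{Mu} G.~Muller, \emph{Locally acyclic cluster algebras}, Adv. Math. 233 (2013), 207--247.

\bibitem[P]{P} P.-G.~Plamondon, \emph{Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. (2013), no.~10, 2368--2420.

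\bibitem[Q1]{Qt} F.~Qin, \emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}, Duke Math. J. 166 (2017), 2337--2442.

\bibitem[Q2]{Qb} F.~Qin, \emph{Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. 26 (2024), 1255--1312.

\bibitem[Q3]{Qf} F.~Qin, \emph{Applications of the freezing operators on cluster algebras}, arXiv:2407.03186.

\end{thebibliography}

\end{document}
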